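\documentclass[10pt, oneside, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OLS}{\hat\beta_{OLS}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{A Gauss-Markov Theorem Without Linearity? If and Only If $n<2k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study exactly unbiased estimation in the linear model with $n$ observations, $k\geq 2$ fixed regressors including an intercept, and i.i.d.\ errors of unknown distribution. Competitors to least squares may be nonlinear, but their variance must be bounded in the regression coefficients. We show, for almost every design matrix, that least squares has smallest maximal variance under every error distribution if and only if $n<2k$. Beyond this threshold unbiasedness abruptly ceases to be restrictive. If $k$ is proportional to $n$, $n-2k\to\infty$, and the error density is smooth and strongly log-concave, unbiased estimators asymptotically attain the minimax risk of an oracle who knows the density and may use biased estimators. For fixed $k$ we construct a single estimator that is exactly unbiased under every error distribution and asymptotically attains the Cram\'er-Rao bound for the slopes.
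\end{abstract}

\section{Introduction}

Hansen (2022) proposed to delete the word `linear' from the Gauss-Markov Theorem. P\"otscher and Preinerstorfer (2022, 2024) showed that his results either apply to linear estimators only (see also Portnoy (2022)), or assume independence and demand unbiasedness under heteroskedasticity of arbitrary form. This leaves the question of how good an unbiased estimator can be if the errors are i.i.d.\ and unbiasedness is demanded in that model only. In the location model the sample mean is best (Halmos (1946)). For other designs, linear-plus-quadratic estimators can improve on least squares (Anderson (1962), Gnot et al.\ (1992), Appendix A of P\"otscher and Preinerstorfer (2022)). However, these competitors have infinite variance under some error distributions, and they do not reveal the efficiency bound. The representation theorems of Koopmann (1982) and Lei and Wooldridge (2022) do not reveal it either, as they concern models defined by moment conditions.

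The answer turns out to depend on whether the sample size $n$ is smaller than twice the number $k$ of regressors. If $n<2k$, then for almost every design matrix a Gauss-Markov Theorem without linearity holds in the i.i.d.\ model itself (Theorem \ref{GM}). If $n\geq 2k$, it fails (Proposition \ref{fail}). Moreover, unbiased estimators then nearly match all equivariant polynomial estimators of low degree (Theorem \ref{finite}). With proportionally many regressors and smooth strongly log-concave errors, they asymptotically match all estimators whatsoever (Theorem \ref{free}). The efficiency bound for unbiased estimation thus jumps, at $k/n=1/2$, from the risk of an oracle to the risk of least squares. For fixed $k$, the bound is given by the Fisher information and is attained by a single exactly unbiased estimator (Theorem \ref{adapt}).

The unbiased estimators we construct use residuals from a regression on the design matrix together with a permuted copy of it. This device comes from the literature on exact tests; see Wen, Wang and Wang (2022), whose test needs fewer than $n/2$ nuisance regressors, and also Lei and Bickel (2021) and Guan (2024). To our knowledge, neither its consequences for unbiased estimation nor the converse for $n<2k$ have been obtained before.

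Section \ref{frame} describes the model. Sections \ref{below} and \ref{above} treat the two sides of the threshold, and Section \ref{fixed} treats fixed $k$. Two longer proofs are given in the appendices.

\section{The Framework\label{frame}}

We consider the model
\begin{equation*}
Y=X\beta+e,\qquad \beta\in\R^k,
\end{equation*}
where $X=(\iota,Z)$ is a nonrandom $n\times k$ matrix of rank $k$, $\iota=(1,\ldots,1)'$, and $2\leq k<n$. The errors are i.i.d.\ with distribution $G\in\mathcal G$. Here $\mathcal G$ is the set of all distributions with mean zero and variance $\sigma^2=\sigma^2(G)\in(0,\infty)$. `Almost every $X$' refers to Lebesgue measure for $Z$; the exceptional null sets will depend on $n$ and $k$ only.

Let $W$ be the column space of $X$, let $H$ be the orthogonal projection onto $W$, and put $M=I_n-H$. The letter $P$ always denotes an $n\times n$ permutation matrix, $\Fix(P)=\{y:Py=y\}$, and $\delta_1,\ldots,\delta_n$ is the standard basis of $\R^n$. Functions of a real variable act on vectors coordinatewise.

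An estimator is a Borel function $\hat\beta$ of $Y$. It is \emph{unbiased} if $E_{\beta,G}\hat\beta=\beta$ for all $\beta$ and all $G\in\mathcal G$. It is \emph{equivariant} if $\hat\beta(y+Xb)=\hat\beta(y)+b$ for all $y$ and $b$. Equivalently, $g=\hat\beta-\OLS$ is \emph{$W$-invariant}, i.e., $g(y+w)=g(y)$ for all $w\in W$. Our class of competitors is
\begin{equation*}
\mathcal U=\Big\{\hat\beta \text{ unbiased}:\ \sup_\beta E_{\beta,G}\|\hat\beta-\beta\|^2<\infty\text{ for every }G\in\mathcal G\Big\}.
\end{equation*}
Dropping linearity from the Gauss-Markov Theorem leads to the following statement.

\bigskip

\textbf{Assertion 1:} For every $\hat\beta\in\mathcal U$, every $G\in\mathcal G$, and every matrix $C$ with $k$ columns,
\begin{equation*}
\sup_\beta E_{\beta,G}\|C(\hat\beta-\beta)\|^2\ \geq\ \sigma^2\operatorname{tr}\big(C(X'X)^{-1}C'\big).
\end{equation*}

\bigskip

The variance of an equivariant estimator does not depend on $\beta$. For such estimators the moment condition in $\mathcal U$ only asks for finite variances, and Assertion 1 is the familiar inequality $\Var(\hat\beta)\succeq\Var(\OLS)$. The next theorem follows from Theorem \ref{GM} and Proposition \ref{fail} below.

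\begin{theorem}
For almost every $X$, Assertion 1 is true if and only if $n<2k$.
\end{theorem}

\section{The Case $n<2k$\label{below}}

The property of the design that matters is a finite list of rank conditions.

\bigskip

\textbf{Condition R:} For every $P$, we have $W+PW=\R^n$ or $W+\Fix(P)=\R^n$.

\begin{theorem}\label{GM}
If $n<2k$, almost every $X$ satisfies Condition R. Under Condition R the following hold.

(a) Every equivariant unbiased estimator is a polynomial in $Y$. If it belongs to $\mathcal U$, it is affine in each $Y_i$ separately.

(b) Assertion 1 is true.
\end{theorem}

No continuity is assumed, and the conclusion in (a) holds at every point. The proof rests on three lemmas.

\begin{lemma}\label{generic}
If $n<2k$, almost every $X$ satisfies Condition R.
\end{lemma}

\textbf{Proof:} Fix $P$. Each alternative in Condition R says that some minor, which is a polynomial in $Z$, does not vanish. It therefore suffices to exhibit one $Z$, with complex entries allowed, for which one alternative holds. Let $r=\operatorname{rank}(I_n-P)$. If $r\leq k-1$, let the columns of $Z$ span a complement of $\Fix(P)$.

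If $r\geq k$, the permutation has $n-r\leq n-k\leq k-1$ cycles. Hence each eigenvalue of $P$ has multiplicity at most $k-1$. Choose a basis $u_1,\ldots,u_{n-1}$ of complex eigenvectors of $P$ on $\iota^\perp$, listing those with the same eigenvalue consecutively. Put $u_j=0$ for $j\geq n$. Let the $j$-th column of $Z$ be $u_j+u_{j+k-1}$. If both summands are nonzero, they belong to different eigenvalues. So the span of $Z$ and $PZ$ contains $u_1,\ldots,u_{2k-2}$, and $2k-2\geq n-1$. $\blacksquare$

\begin{lemma}\label{sym}
Let $g$ be a real Borel function such that $E_{\beta,G}g(Y)=0$ for all $\beta$ and $\sup_\beta E_{\beta,G}|g(Y)|<\infty$, for every $G\in\mathcal G$. Then there is a constant $c$ such that, for all $y$ and $\beta$,
\begin{equation}\label{symeq}
\sum_P g(Py+X\beta)=0\qquad\text{and}\qquad |g(y+X\beta)|\leq c(1+\|y\|)^{2n}.
\end{equation}
\end{lemma}

\textbf{Proof:} Since $\iota\in W$, the hypotheses extend to all nondegenerate $G$ with finite variance, whatever their mean. Given $y$, choose $y_0\neq y_1$ and let $G$ put mass $\alpha_j>0$ at $y_j$, $j=0,\ldots,n$. Then $Eg(e+X\beta)$ is a homogeneous polynomial in the $\alpha_j$, and it vanishes identically. Its coefficient of $\alpha_1\cdots\alpha_n$ is the sum in (\ref{symeq}).

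If no $c$ exists, there are $y^{(m)}$ and $\beta^{(m)}$ with $|g(y^{(m)}+X\beta^{(m)})|\geq 4^{mn}(1+\|y^{(m)}\|)^{2n}$ for $m\geq1$. Put unit masses at $0$ and $1$, add mass $2^{-m}(1+\|y^{(m)}\|)^{-2}$ at each coordinate of each $y^{(m)}$, and normalize. The resulting $G$ has finite variance. But $E|g(e+X\beta^{(m)})|$ is at least a positive constant times $2^{mn}$, a contradiction. $\blacksquare$

\bigskip

The next lemma is the main step. Eliminating the terms of a functional equation by taking differences is classical (see Kagan, Linnik and Rao (1973)). The difficulty here is that a permutation moving few coordinates yields a term that cannot be separated from $g$ in this way. We deal with such permutations by restricting the equation to their fixed points.

\begin{lemma}\label{rigid}
Suppose Condition R holds. Let $g:\R^n\to\R$ be $W$-invariant, not necessarily measurable, with $\sum_Pg(Py)=0$ and $|g(y)|\leq c(1+\|y\|)^{2n}$ for all $y$. Then $g$ is a polynomial.
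\end{lemma}

\textbf{Proof:} Let $\mathcal A$ be the commutative ring of finite real linear combinations of the translations $\tau_v$, where $(\tau_vf)(y)=f(y+v)$. Let $\mathfrak a$ be the ideal of those elements that annihilate $g$. We claim that every prime ideal $\mathfrak p\supseteq\mathfrak a$ contains all the $\tau_v-1$.

Let $\chi(v)$ be the class of $\tau_v$ in the integral domain $\mathcal A/\mathfrak p$. Then $\chi(u+v)=\chi(u)\chi(v)$, and $\chi=1$ on $W$. Suppose that $\chi$ is not identically $1$. Put $i$ and $j$ in the same block if $\chi(s\delta_i)=\chi(s\delta_j)$ for all real $s$. The group $\Gamma=\{P:\chi\circ P=\chi\}$ consists of the permutations that preserve every block. Let $L$ be the space of vectors that are constant on blocks.

\textbf{Step 1:} \emph{If $\chi=1$ on $PW$, then $W+\Fix(P)=\R^n$ and $P\in\Gamma$.} Indeed, $\chi=1$ on $W+PW$, so this space is not $\R^n$. Condition R gives $W+\Fix(P)=\R^n$. The homomorphisms $\chi$ and $\chi\circ P$ agree on both summands, and hence everywhere.

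This applies in particular to an element of $\Gamma$ whose cycles are the blocks. Therefore $W+L=\R^n$.

\textbf{Step 2:} By Step 1, for every $P\notin\Gamma$ there is a $v_P\in PW$ with $\chi(v_P)\neq1$. Define
\begin{equation*}
\Delta=\prod_{P\notin\Gamma}\ \prod_{S\in\Gamma}(\tau_{Sv_P}-1),
\end{equation*}
an empty product being $1$. Since $\chi(Sv_P)=\chi(v_P)\neq1$ and $\mathfrak p$ is prime, $\Delta\notin\mathfrak p$.

For $P\notin\Gamma$ the function $g\circ P^{-1}$ is $PW$-invariant, so $\Delta$ annihilates it. For $S\in\Gamma$ we have $\Delta(g\circ S)=(\Delta g)\circ S$, because $S$ only permutes the factors of $\Delta$. Applying $\Delta$ to $\sum_Pg\circ P^{-1}=0$ thus gives
\begin{equation*}
\sum_{S\in\Gamma}(\Delta g)(Sy)=0\quad\text{for all }y.
\end{equation*}
For $y\in L$ all terms in this sum coincide, so $\Delta g=0$ on $L$. As $\Delta g$ is $W$-invariant, it vanishes on $W+L=\R^n$. Hence $\Delta\in\mathfrak a\subseteq\mathfrak p$. This contradiction proves the claim.

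\textbf{Step 3:} The intersection of the prime ideals containing $\mathfrak a$ is the radical of $\mathfrak a$. Hence, for every $v$, some power of $\tau_v-1$ annihilates $g$. So $j\mapsto g(y+jv)$ is a polynomial on $\mathbb Z$, and the growth bound limits its degree to $2n$. Replacing $v$ by $v/m$, $m\in\mathbb N$, extends this from $\mathbb Z$ to $\mathbb Q$.

Fix $y$ and $v$, and put $f(s)=g(y+sv)$. For $s$ in a bounded set and $h\in[1/2,1]$, the polynomials $j\mapsto f(s+jh)$, $j\in\mathbb Q$, have degree at most $2n$ and are uniformly bounded on $[0,1]$. So their derivatives are uniformly bounded there. Every number in $(0,1/2]$ is of the form $jh$ with such an $h$ and a rational $j\in[0,1]$. It follows that $f$ is locally Lipschitz, and hence a polynomial on all of $\R$. Thus $g$ is a polynomial of degree at most $2n$ in each variable separately, and therefore a polynomial. $\blacksquare$

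\bigskip

\textbf{Proof of Theorem \ref{GM}:} The first statement is Lemma \ref{generic}. Put $g=\hat\beta-\OLS$.

(a) Lemmas \ref{sym} and \ref{rigid} show that each component of $g$ is a polynomial. Suppose a component has degree at least two in, say, $y_1$. Choose $(z_2,\ldots,z_n)$ at which its leading coefficient in $y_1$ is nonzero. Choose a discrete $G$ with atoms at $z_2,\ldots,z_n$, finite variance, and infinite fourth moment. The event $\{e_2=z_2,\ldots,e_n=z_n\}$ then contributes an infinite amount to $E\|g(e)\|^2$. Centering $G$ does not change this, because $g$ is $W$-invariant. Hence $\hat\beta\notin\mathcal U$.

(b) We use a Hunt-Stein argument. Fix $G$ and $C$, and let $\varrho$ be the supremum in Assertion 1. Lemma \ref{sym} applies to the components of $g$. The averages
\begin{equation*}
g_m(y)=(2m)^{-k}\int_{[-m,m]^k}g(y+X\beta)\,d\beta
\end{equation*}
satisfy (\ref{symeq}) with $\beta=0$, and $g_m(y+w)-g_m(y)\to0$ for all $y$ and all $w\in W$. By Jensen's inequality, $E_G\|C(\OLS(e)+g_m(e))\|^2\leq\varrho$, and $\sup_mE_{G_1}\|g_m(e)\|^2<\infty$ for every $G_1\in\mathcal G$.

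By weak compactness and Mazur's lemma, there are convex combinations $\tilde g_m$ of $g_m,g_{m+1},\ldots$ that converge in $L^2(G^{\otimes n})$ and almost surely. They inherit the properties just listed. By Tychonoff's theorem they have a cluster point $\bar g$ for pointwise convergence on $\R^n$. It is $W$-invariant, satisfies (\ref{symeq}), and agrees $G^{\otimes n}$-almost surely with the $L^2$-limit. It is also square integrable under every discrete $G_1\in\mathcal G$, since the finite partial sums of the relevant series are bounded.

By Lemma \ref{rigid} and the argument in (a), each component $\bar g_j$ is a polynomial that is affine in each variable. For $d\in W$, independence and $Ee_i=0$ give
\begin{equation*}
E[(d'e)\bar g_j(e)]=\sigma^2d'\nabla\bar g_j(0)=0,
\end{equation*}
the last equality by $W$-invariance. Consequently
\begin{equation*}
\varrho\geq E\|C(\OLS(e)+\bar g(e))\|^2\geq E\|C\OLS(e)\|^2=\sigma^2\operatorname{tr}(C(X'X)^{-1}C').\quad\blacksquare
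\end{equation*}

\begin{remark}
(i) Theorem \ref{GM} is not the classical theorem in disguise. If $(n-k)(n-k+1)/2>n$, a dimension count gives a symmetric matrix $A\neq0$ with $AX=0$ and zero diagonal. Then $\OLS+(Y'AY)b$, $b\neq0$, is a nonlinear equivariant member of $\mathcal U$.

(ii) By Part (a), under Condition R every equivariant member of $\mathcal U$ is also unbiased under independent heteroskedastic errors. This property is an assumption in Theorem 6 of Hansen (2022). Here it is a conclusion.
\end{remark}

\section{The Case $n\geq 2k$\label{above}}

Let $M_P$ be the orthogonal projection onto $(W+PW)^\perp$. Since $W$ and $PW$ both contain $\iota$, this space has dimension at least $n-2k+1$. It is therefore nontrivial for every $P$ once $n\geq 2k$.

\begin{lemma}\label{placebo}
For every Borel function $f$ and every $P$, the function
\begin{equation}\label{zero}
y\mapsto f(M_Py)-f(M_PPy)
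\end{equation}
is $W$-invariant. If $f$ is bounded, it has expectation zero at $y=Y$ whenever the errors are exchangeable.
\end{lemma}

\textbf{Proof:} We have $M_PX=M_PPX=0$, and $Pe$ has the same distribution as $e$. $\blacksquare$

\bigskip

Adding bounded functions of the form (\ref{zero}) to $\OLS$ thus produces equivariant members of $\mathcal U$. All the estimators in the next proposition and in Theorems \ref{finite} and \ref{adapt} are of this kind.

\begin{proposition}\label{fail}
If $n\geq2k$, Assertion 1 is false for almost every $X$, even for equivariant estimators.
\end{proposition}

\textbf{Proof:} Let $P$ be an $n$-cycle, and choose $t\neq0$ orthogonal to $W+PW$. Let $q$ be bounded and continuous, equal to $1$ at $t_1$ and to $0$ at all other values taken by the coordinates of $t$. Put $g(y)=q(t'y)-q(t'Py)$, which is of the form (\ref{zero}).

Since $t\perp\iota$, the set $\{i:t_i=t_1\}$ is a nonempty proper subset of the indices, and so is not invariant under an $n$-cycle. Hence $v=(g(\delta_1),\ldots,g(\delta_n))'$ is a nonzero vector with entries in $\{-1,0,1\}$. For almost every $X$ no such vector is orthogonal to $W$, so $d=Hv\neq0$.

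Let $e_i=b_i-\varepsilon$, where the $b_i$ are i.i.d.\ Bernoulli($\varepsilon$). Since $g(e)=g(b)$ has mean zero,
\begin{equation*}
E[(d'e)g(e)]=E[(d'b)g(b)]=\varepsilon\|d\|^2+O(\varepsilon^2),
\end{equation*}
which is positive for small $\varepsilon$. For small $\alpha>0$, the estimator defined by $X\hat\beta=HY-\alpha g(Y)d$ then violates Assertion 1 with $C=X$. $\blacksquare$

\begin{remark}
The supremum over $\beta$ in Assertion 1 is needed when $n<2k$. With $P$ as above, choose $t\perp\iota$ such that $t-P't$ is a nonzero element of $W^\perp$. The function $g$ is no longer $W$-invariant, but still has mean zero because $t'X=t'PX$. The same computation gives an improvement at $\beta=0$.
\end{remark}

We next ask how large the improvement can be. For given $X$ and $G$, we measure an estimator by its risk $\sup_\beta E_{\beta,G}\|X(\hat\beta-\beta)\|^2$, which equals $k\sigma^2$ for least squares. Let
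\begin{itemize}
\item $R_{unb}$ be the infimum of the risk over $\mathcal U$;
\item $R_D$ be the infimum over all equivariant polynomial estimators of degree at most $D$, unbiased or not;
\item $R_{or}$ be the infimum over all estimators, i.e., the minimax risk of an oracle who knows $G$.
\end{itemize}
Clearly $R_{or}\leq R_{unb}\leq k\sigma^2$. By Theorem \ref{GM}, $R_{unb}=k\sigma^2$ for almost every $X$ if $n<2k$. Polynomial approximations to best equivariant estimators go back to Kagan; see Chapter 7 of Kagan, Linnik and Rao (1973). Let $p(D)$ be the number of partitions of the integer $D$.

\begin{theorem}\label{finite}
Let $1\leq D\leq n-2k+1$. For almost every $X$ and every $G\in\mathcal G$ with a finite moment of order $2D$,
\begin{equation*}
R_{unb}\leq R_D+p(D)\sigma^2.
\end{equation*}
This remains true if $R_{unb}$ is computed only over equivariant estimators that differ from $\OLS$ by a bounded continuous function and are unbiased under all exchangeable errors with mean zero.
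\end{theorem}

The additive term does not depend on $n$ or $k$. It should be compared with the risk $k\sigma^2$ of least squares.

\bigskip

\textbf{Proof:} Put $\mathcal K=\{1,\ldots,k-1\}$ and $\mathcal J=\{k,\ldots,n\}$. Let $\mathcal P$ be the space of $W$-invariant polynomials of degree at most $D$. Let $\mathcal Z\subseteq\mathcal P$ be the span of the functions (\ref{zero}), where $f$ is a polynomial of degree at most $D$ and the permutation maps $\mathcal K$ into $\mathcal J$. We first show that $\mathcal Z$ has codimension at most $p(D)$ in $\mathcal P$.

\textbf{Step 1:} Consider the special design $X_0=(\iota,\delta_1,\ldots,\delta_{k-1})$. Here $W^\perp$ consists of the vectors that vanish on $\mathcal K$ and sum to zero. The space $\mathcal P$ is spanned by the powers $(t'y)^j$ with $t\in W^\perp$ and $0\leq j\leq D$. A linear functional $\lambda$ on $\mathcal P$ is thus determined by the functions $\lambda_j(t)=\lambda((t'y)^j)$, which are homogeneous polynomials of degree $j$ on $W^\perp$. Suppose $\lambda$ vanishes on $\mathcal Z$.

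Let $t\in W^\perp$ have at most $D+1$ nonzero coordinates, and let $\tilde t$ arise from $t$ by a permutation of $\mathcal J$. The vector $t$ has at least $n-k-D\geq k-1$ zeros in $\mathcal J$. So there is a permutation $\pi$ with $\pi(\mathcal K)\subseteq\mathcal J$ and $\tilde t_i=t_{\pi(i)}$ for all $i$. Let $P\delta_i=\delta_{\pi(i)}$. Then $P't=\tilde t$ and $t\perp W+PW$. Taking $f(x)=(t'x)^j$ in (\ref{zero}) gives $\lambda_j(t)=\lambda_j(\tilde t)$.

Use all but one of the $t_i$, $i\in\mathcal J$, as coordinates on $W^\perp$. A polynomial of degree at most $D$ is zero if it vanishes at all points with at most $D$ nonzero coordinates. Hence $\lambda_j$ is invariant under all permutations of $\mathcal J$. It is therefore a linear combination of products of the power sums $\sum_it_i^m$ with $m\geq2$. Such products of total degree at most $D$ correspond to partitions of $0,1,\ldots,D$ without a part equal to one, and there are $p(D)$ of these. This proves the bound on the codimension for $X_0$.

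\textbf{Step 2:} For the permutations under consideration, $(\iota,Z,PZ)$ has full column rank at $X_0$. The entries of $M_P$ are thus rational functions of $Z$ without a pole at $X_0$. So are the coefficients of the polynomials (\ref{zero}) with monomial $f$, and these polynomials span $\mathcal Z$. A minor of the coefficient matrix that is nonzero at $X_0$ is nonzero almost everywhere. Since $\dim\mathcal P$ does not depend on $X$, the bound on the codimension holds for almost every $X$.

\textbf{Step 3:} Let $\Pi_{\mathcal P}$ and $\Pi_{\mathcal Z}$ be the orthogonal projections onto the images of $\mathcal P$ and $\mathcal Z$ in $L^2(G^{\otimes n})$, whose norm we denote by $\|\cdot\|_2$. Their difference is a projection of rank at most $p(D)$. Let $d_1,\ldots,d_k$ be an orthonormal basis of $W$. The variables $\xi_j=d_j'e$ are orthogonal and have norm $\sigma$. An equivariant polynomial estimator of degree at most $D$ satisfies $d_j'X(\hat\beta-\beta)=\xi_j-g_j(e)$ with $g_j\in\mathcal P$. By Pythagoras' theorem and Bessel's inequality,
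\begin{equation*}
\sum_j\|\xi_j-\Pi_{\mathcal Z}\xi_j\|_2^2=\sum_j\|\xi_j-\Pi_{\mathcal P}\xi_j\|_2^2+\sum_j\|(\Pi_{\mathcal P}-\Pi_{\mathcal Z})\xi_j\|_2^2\leq R_D+p(D)\sigma^2 .
\end{equation*}

\textbf{Step 4:} Write $\Pi_{\mathcal Z}\xi_j$ as a finite sum of functions (\ref{zero}). Replace each $f$ in this sum by $\max(-B,\min(f,B))$, and call the result $g_{j,B}$. By Lemma \ref{placebo}, the estimator defined by $X\hat\beta=HY-\sum_jg_{j,B}(Y)d_j$ has the stated properties. By dominated convergence, its risk tends to the left-hand side of the last display as $B\to\infty$. $\blacksquare$

\bigskip

For smooth strongly log-concave errors, polynomials of bounded degree suffice to match the oracle.

\begin{theorem}\label{free}
Let $G\in\mathcal G$ have density $\exp(-V)$, where $V$ is twice continuously differentiable and $0<a\leq V''\leq b<\infty$. For every $\varepsilon>0$ there is an integer $D$, depending only on $\varepsilon$, $a$ and $b$, such that
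\begin{equation}\label{lowdeg}
R_D\leq R_{or}+\varepsilon n\quad\text{for all $n$, $k$ and $X$.}
\end{equation}
Consequently, if $n\geq2k+D-1$, then for almost every $X$
\begin{equation*}
R_{or}\leq R_{unb}\leq R_{or}+\varepsilon n+p(D)\sigma^2.
\end{equation*}
In particular, $R_{unb}=R_{or}+o(n)$ along every sequence of such designs with $n-2k\to\infty$.
\end{theorem}

Inequality (\ref{lowdeg}) is proved in Appendix \ref{AppA}. The rest then follows from Theorem \ref{finite}. It remains to check that the gain over least squares is substantial, and that it does not fade out near the threshold.

\begin{proposition}\label{gain}
Let $G\in\mathcal G$ be non-Gaussian with finite moments of all orders. Let $m$ be the smallest order, at least three, of a nonzero cumulant $\kappa_m$ of $G$. There is a constant $c(G)>0$ such that, if $n\geq2k+m-2$, then for almost every $X$
\begin{equation*}
R_{unb}\leq k\sigma^2-c(G)\frac{\gamma^2}{n}+p(m-1)\sigma^2,\qquad\text{where }\gamma=\sum_{i,j}H_{ij}M_{ij}^{m-1}.
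\end{equation*}
\end{proposition}

\textbf{Proof:} Put $r=MY=Me$. Let $g_i$ be the monic Hermite polynomial of degree $m-1$ for the variance $\sigma^2M_{ii}$, evaluated at $r_i$. The joint cumulants of $(e_j,r_i)$ of orders $3,\ldots,m-1$ vanish. Hence $Ee_jg_i$ equals its Gaussian value, which is zero, plus the joint cumulant $\kappa_mM_{ij}^{m-1}$. Thus $Ee'Hg=\kappa_m\gamma$. The rows of $M$ have length at most one, so Rosenthal's inequality gives $E\|Hg\|^2\leq c_1(G)n$. The estimator defined by $X\hat\beta=HY-\alpha Hg$, with $\alpha=\kappa_m\gamma/(c_1(G)n)$, shows that $R_{m-1}\leq k\sigma^2-\kappa_m^2\gamma^2/(c_1(G)n)$. Now apply Theorem \ref{finite}. $\blacksquare$

\begin{example_}
\end{example_}
\begin{remark}
\emph{(The jump)} Since $\sum_{i,j}H_{ij}^2=k$, we have
\begin{equation*}
\Big|\gamma-\sum_iH_{ii}(1-H_{ii})^{m-1}\Big|\leq k\max_{i\neq j}|H_{ij}|.
\end{equation*}
Let $Z$ be drawn with i.i.d.\ Gaussian entries and then held fixed, and let $k/n\to\rho\in(0,1/2]$. By concentration on the sphere, $\max_i|H_{ii}-\rho|$ and $\max_{i\neq j}|H_{ij}|$ tend to zero in probability. Hence $\gamma/n\to\rho(1-\rho)^{m-1}$ in probability.

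For skewed errors we have $m=3$. So, for large $k$, unbiased estimators remove a fixed fraction of the risk of least squares at $n=2k+1$, while they remove nothing at $n=2k-1$.
\end{remark}

\begin{remark}
The estimators behind Theorems \ref{finite} and \ref{free} are unbiased under every error distribution, but they are tuned to the $G$ at which the risk is evaluated. These theorems thus determine an efficiency bound; they do not provide an adaptive procedure. Theorem \ref{free} is informative when $k$ is proportional to $n$, and we do not know whether it extends to all error densities. Designs with exact symmetries, such as analysis of variance layouts, may belong to the exceptional null sets.
\end{remark}

\section{A Fixed Number of Regressors\label{fixed}}

We now keep $k$ fixed and let $X=X_n$ be any sequence of designs with $h=\max_iH_{ii}\to0$. No null set is excluded. With a dot denoting differentiation, the Fisher information of $G$ is
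\begin{equation*}
\mathcal I(G)=\sup_{\psi\in C_c^1(\R)}\{2E\dot\psi(e_1)-E\psi^2(e_1)\}.
\end{equation*}
It is finite if and only if $G$ has an absolutely continuous density $f$ with $\int\dot f^2/f<\infty$, and then equals this integral (Huber (1981), Section 4.4). Moreover $\mathcal I(G)\geq1/\sigma^2$, with equality only for Gaussian $G$. We put $1/\infty=0$.

Let $\beta_{(2)}$ be the vector of slopes, and let $Z_c$ be $Z$ with centered columns. By the Cram\'er-Rao inequality, every $\hat\beta\in\mathcal U$ satisfies
\begin{equation}\label{CR}
\Var_{\beta,G}(\hat\beta_{(2)})\succeq (Z_c'Z_c)^{-1}/\mathcal I(G).
\end{equation}
[If $\mathcal I(G)<\infty$, the required regularity follows from boundedness of the variance in $\beta$; see Section I.7 of Ibragimov and Has'minskii (1981).] Biased estimators are known to attain this bound in the sense of limiting distributions (Bickel (1982)). Exact unbiasedness of adaptive estimators is known for symmetric errors (Andrews (1986)). We show that symmetry is not needed, and that the variances themselves converge.

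Fix smooth compactly supported functions $\psi_1,\psi_2,\ldots$ with $|\psi_j|,|\dot\psi_j|,|\ddot\psi_j|\leq1$, whose span is dense in $C_c^1(\R)$ for the norm $\|\psi\|_\infty+\|\dot\psi\|_\infty$. Put $J=1+\lfloor\log(1/h)\rfloor$ and $\Psi=(\psi_1,\ldots,\psi_J)'$. For any distribution of $e_1$, define
\begin{equation}\label{omega}
\mu=E\dot\Psi(e_1),\quad\Sigma=\Var\Psi(e_1),\quad\theta=(\Sigma+J^{-1}I_J)^{-1}\mu,\quad\omega=\frac{\theta}{\mu'\theta+J^{-1}}.
\end{equation}
This is a regularized form of score matching (Cox (1985); see Feng et al.\ (2024) for regression). For $x\in\R^n$, let $\hat\omega(x)$ be the value of $\omega$ at the empirical distribution of $x_1,\ldots,x_n$. With $H_0=H-\iota\iota'/n$, put
\begin{equation*}
\Phi_0(x)=\sum_{j=1}^J\hat\omega_j(x)H_0\psi_j(x).
\end{equation*}
Let $\Phi(x)$ be the projection of $\Phi_0(x)$ onto the ball of radius $h^{-1/4}$ about the origin. Let $\mathcal S$ be the set of all $P$ for which $H_0PH_0$ has operator norm at most $1/2$. Our estimator is defined by
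\begin{equation}\label{est}
X\hat\beta=HY+\frac1{|\mathcal S|}\sum_{P\in\mathcal S}\big[\Phi(M_PY)-\Phi(M_PPY)\big],
\end{equation}
and equals $\OLS$ if $\mathcal S$ is empty. The first term in brackets is a one-step correction. The second has exactly the same expectation, and its average over $P$ is asymptotically negligible.

\begin{theorem}\label{adapt}
For every $n$, the estimator (\ref{est}) is an equivariant member of $\mathcal U$. If $k$ is fixed and $h\to0$, then for every $G\in\mathcal G$
\begin{equation*}
(Z_c'Z_c)^{1/2}\Var_{\beta,G}(\hat\beta_{(2)})(Z_c'Z_c)^{1/2}\to I_{k-1}/\mathcal I(G).
\end{equation*}
\end{theorem}

The proof is given in Appendix \ref{AppB}. For least squares the corresponding matrix is $\sigma^2I_{k-1}$. Thus a single exactly unbiased estimator of the slopes is asymptotically as good as least squares under Gaussian errors, and strictly better under every other $G\in\mathcal G$.

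\appendix

\section{Appendix: Proof of Theorem \ref{free}\label{AppA}}

We approximate the oracle's estimator by a Langevin iteration, and then replace the nonlinearity in that iteration by polynomials. For Gaussian random matrices, polynomial approximations of iterative algorithms are familiar from approximate message passing; see Montanari and Wein (2022). Here the matrix is arbitrary, so we propagate a moment inequality through the iteration.

Write $\|\cdot\|_q$ for the $L^q$-norm of the Euclidean length of a random vector. Call a random vector $z$, all of whose moments are finite, \emph{$(K,m)$-regular} if
\begin{equation*}
\|f(z)-Ef(z)\|_q\leq K\sqrt q\,\|\nabla f(z)\|_q
\end{equation*}
for all polynomials $f$ of degree at most $m$ and all $q\in[2,m]$. We use three facts.

(i) For a standard Gaussian vector, this inequality holds with $K=2$ for all $q\geq2$ and all locally Lipschitz $f$ of polynomial growth (Pisier (1986), Theorem 2.2). Under the assumptions of the theorem, $e$ is the image of a standard Gaussian vector under an $a^{-1/2}$-Lipschitz map (Caffarelli (2000)). So $e$ is $(2a^{-1/2},m)$-regular for every $m$.

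(ii) If $z$ is $(K,m)$-regular and $A$ has operator norm at most $c$, then $Az$ is $(cK,m)$-regular.

(iii) Let $z$ be $(K,m)$-regular and let $\xi$ be an independent standard Gaussian vector. Subtracting and adding $E[f\mid\xi]$ shows that, for $f=f(z,\xi)$ and $q$ as in the definition,
\begin{equation*}
\|f-Ef\|_q\leq\sqrt q\,(K\|\nabla_zf\|_q+2\|\nabla_\xi f\|_q).
\end{equation*}
In particular, $(z,\xi)$ is $(K+2,m)$-regular.

\begin{lemma}\label{layer}
Given $K,L>0$, an integer $m\geq2$, and $\varepsilon\in(0,1)$, there are integers $m'$ and $D$ with the following property. Let $z$ be $(K,m')$-regular, of any dimension, and let the functions $\varphi_i:\R\to\R$ be $L$-Lipschitz. Let $\xi$ be standard Gaussian and independent of $z$. Then there are polynomials $Q_i$ of degree at most $D$ such that the vector $u$ with coordinates $u_i=Q_i(z_i)+\varepsilon\xi_i$ is $(KL+3,m)$-regular and satisfies $\|u_i-\varphi_i(z_i)\|_2\leq3\varepsilon$ for all $i$.
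\end{lemma}

It is essential that the constant $KL+3$ depends on neither $m$ nor $\varepsilon$.

\bigskip

\textbf{Proof:} Convolve $\varphi_i$ with the probability density proportional to $(\sin(\Omega x/4)/x)^4$. For $\Omega=\Omega(L,\varepsilon)$ large enough, the result $\tilde\varphi_i$ is uniformly within $\varepsilon$ of $\varphi_i$. Its derivative is bounded by $L$ and has spectrum in $[-\Omega,\Omega]$. Bernstein's inequality therefore gives $|\tilde\varphi_i^{(j+1)}|\leq L\Omega^j$ for all $j\geq0$.

Let $Q_i$ be the Taylor polynomial of $\tilde\varphi_i$ of degree $D$ at $Ez_i$. Put $\bar q=2^mm$ and $m'=\bar q(D+1)$. Regularity gives $\|z_i-Ez_i\|_s\leq K\sqrt s$ for $2\leq s\leq m'$, so
\begin{align*}
\|Q_i(z_i)-\tilde\varphi_i(z_i)\|_2&\leq L\Omega^D\big(K\sqrt{2(D+1)}\big)^{D+1}/(D+1)!,\\
\|Q_i^{(1)}(z_i)-\tilde\varphi_i^{(1)}(z_i)\|_{\bar q}&\leq L\Omega^D\big(K\sqrt{\bar qD}\big)^{D}/D!=:\delta.
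\end{align*}
Both bounds tend to zero as $D\to\infty$. Take $D$ so large that the first is at most $\varepsilon$ and $\delta\leq1$. This gives the required approximation.

For a polynomial $f$ of degree at most $m$, put $S_q(f)=(\sum_i\|\partial_if(u)\|_q^2)^{1/2}$. Since $f(u)$ is a polynomial of degree at most $mD\leq m'$ in $(z,\xi)$, fact (iii) applies to it. Split $Q_i^{(1)}$ into $\tilde\varphi_i^{(1)}$ and the remainder, and use the inequalities of Minkowski and H\"older. For $2\leq q\leq\bar q/2$ this yields
\begin{equation}\label{key}
\|f(u)-Ef(u)\|_q\leq\sqrt q\,\big((KL+2)\|\nabla f(u)\|_q+K\delta S_{2q}(f)\big).
\end{equation}
Conditionally on $z$, $f(u)$ is a polynomial of degree at most $m$ in $\xi$. Its Hermite expansion shows that
\begin{equation}\label{rev}
\varepsilon^2S_2(f)^2\leq m\|f(u)\|_2^2.
\end{equation}

We claim that there are constants $C_0,\ldots,C_m$, \emph{not depending on $D$}, such that $\|f(u)\|_q\leq C_j\|f(u)\|_2$ whenever $\deg f\leq j$ and $2\leq q\leq2^{-j}\bar q$. We can take $C_0=1$. For $j\geq1$, the induction hypothesis applied to each $\partial_if$ gives
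\begin{equation*}
\|\nabla f(u)\|_q\leq S_{2q}(f)\leq C_{j-1}S_2(f).
\end{equation*}
By (\ref{key}), (\ref{rev}) and $\delta\leq 1$, we can then take $C_j=1+\sqrt{\bar qm}\,(KL+2+K)C_{j-1}/\varepsilon$.

Finally, for $\deg f\leq m$ and $2\leq q\leq m$, the claim gives $S_{2q}(f)\leq C_{m-1}S_2(f)\leq C_{m-1}\|\nabla f(u)\|_q$. Increase $D$ until $K\delta C_{m-1}\leq1$. Then (\ref{key}) shows that $u$ is $(KL+3,m)$-regular. $\blacksquare$

\bigskip

\textbf{Proof of (\ref{lowdeg}):} Put $r=Me=MY$ and $g_*(r)=E[He\mid r]$. The Pitman estimator, defined by $X\hat\beta=HY-g_*(r)$, is minimax for known $G$ by the Hunt-Stein theorem (Kiefer (1957)). For any square integrable $W$-valued function $g$, the estimator defined by $X\hat\beta=HY-g(r)$ therefore has risk
\begin{equation}\label{pyth}
R_{or}+\|g(r)-g_*(r)\|_2^2.
\end{equation}

Given $r$, the vector $He$ has density proportional to $\exp(-\sum_iV(r_i+w_i))$ on $W$. With $\psi$ the derivative of $V$ and independent standard Gaussian vectors $\xi_t$, define
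\begin{equation*}
x_0=r,\qquad x_{t+1}=x_t-\eta H\psi(x_t)+\sqrt{2\eta}\,H\xi_t.
\end{equation*}
Then $Hx_t$ is the Langevin algorithm for this density, started at $0$. We use Theorem 1(a) of Dalalyan and Karagulyan (2019). It concerns a target on $\R^k$ whose negative log-density is $a$-strongly convex with $b$-Lipschitz gradient, and a step size $\eta\leq2/(a+b)$. It states that the 2-Wasserstein distance to the target after $T$ steps is at most $(1-a\eta)^T$ times the initial distance plus $1.65(b/a)\sqrt{\eta k}$. The Wasserstein distance dominates the distance between the means, and $E\|He\|^2=k\sigma^2\leq k/a$. Hence
\begin{equation*}
\|E[Hx_T\mid r]-g_*(r)\|_2\leq(1-a\eta)^T\sqrt{k/a}+1.65(b/a)\sqrt{\eta k}.
\end{equation*}
Choose $\eta$ and $T$, depending only on $\varepsilon,a,b$, such that this is at most $\sqrt{\varepsilon n}/2$.

We now construct polynomial iterates, starting from $z_0=r$. Let $\varepsilon_1\in(0,1)$. Given $z_t$, apply Lemma \ref{layer}, with accuracy $\varepsilon_1$ and fresh Gaussian noise, to $(z_t,z_t)\in\R^{2n}$. Use the identity on the first $n$ coordinates and $\psi$ on the last $n$. Call the result $(u,\tilde u)$, and set
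\begin{equation*}
z_{t+1}=u-\eta H\tilde u+\sqrt{2\eta}\,H\xi_t.
\end{equation*}
By facts (i)--(iii) and the lemma, the regularity constants $K_0,\ldots,K_T$ of the iterates can be fixed in advance in terms of $a$, $b$ and $\eta$. Put $m_T=2$. Going backwards, let $m_t$ be the value $m'$ that the lemma requires for $m=m_{t+1}$. Since $z_0$ is $(K_0,m_0)$-regular, the construction is possible, and $z_t$ is $(K_t,m_t)$-regular. Furthermore,
\begin{equation*}
\|z_{t+1}-x_{t+1}\|_2\leq(1+\eta b)\|z_t-x_t\|_2+3(1+\eta)\varepsilon_1\sqrt n.
\end{equation*}
A choice of $\varepsilon_1$ depending only on $\varepsilon,a,b$ thus gives $\|z_T-x_T\|_2\leq\sqrt{\varepsilon n}/2$.

The vector $z_T$ is a polynomial in $r$ and in Gaussian variables independent of $r$. Its degree is bounded by some $D=D(\varepsilon,a,b)$. Hence $g(r)=E[Hz_T\mid r]$ is a polynomial in $r$ of degree at most $D$, and $\|g(r)-g_*(r)\|_2^2\leq\varepsilon n$. Now use (\ref{pyth}). $\blacksquare$

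\section{Appendix: Proof of Theorem \ref{adapt}\label{AppB}}

The first statement follows from Lemma \ref{placebo}, because $\Phi$ is bounded. For the second, fix $G$ and let $\mu,\Sigma,\theta,\omega$ be given by (\ref{omega}). Note that $0\leq\omega'\mu\leq1$. Put
\begin{equation*}
\zeta_i=\omega'\Psi(e_i)-(\omega'\mu)e_i.
\end{equation*}
We write $\lesssim$ for an inequality that holds up to a factor $c(G,k)J^c$, with $c$ an absolute constant, uniformly in $P\in\mathcal S$. Such factors are negligible compared with any positive power of $1/h$. Also note that $h\geq1/n$.

\textbf{Step 1:} Let $P\in\mathcal S$, $H_P=I_n-M_P$, and let $W_0$ be the range of $H_0$. For $w_1,w_2\in W_0$ we have $\|w_1+Pw_2\|^2\geq(\|w_1\|^2+\|w_2\|^2)/2$. Every coordinate of $w_1+Pw_2$ is at most $\sqrt h(\|w_1\|+\|w_2\|)\leq2\sqrt h\|w_1+Pw_2\|$ in absolute value. Hence the diagonal elements of $H_P$ are at most $1/n+4h\leq5h$.

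Put $s=H_Pe$, so that $M_Pe=e-s$ and $E\|s\|^2\leq2k\sigma^2$. For a unit vector $d\in W_0$ we have $|d_i|\leq\sqrt h$ and $d's=d'e$. Taylor's formula gives
\begin{equation*}
\big|d'\psi_j(e-s)-d'(\psi_j(e)-\mu_je)\big|\leq|v's|+\sqrt h\,\|s\|^2/2,\qquad v_i=d_i(\dot\psi_j(e_i)-\mu_j).
\end{equation*}
The $v_i$ are independent and centered, so $E\|H_Pv\|^2\leq5h$. Since $v's=(H_Pv)'s$, the left-hand side has expectation $\lesssim\sqrt h$.

The vector $\omega$ is a function of the means of $\dot\psi_j$, $\psi_j$ and $\psi_j\psi_l$. On the set of possible values of these means, this function has norm and Lipschitz constant $\lesssim1$. The functions being averaged are bounded and Lipschitz. Therefore $E\|\hat\omega(e-s)-\omega\|^2\lesssim(1+E\|s\|^2)/n\lesssim h$. Also $E\|H_0(\psi_j(e)-\mu_je)\|^2\lesssim1$, because $H_0\iota=0$. Summing over $j$ and over an orthonormal basis of $W_0$, we obtain
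\begin{equation*}
E\|\Phi_0(M_Pe)-H_0\zeta\|\lesssim\sqrt h.
\end{equation*}

\textbf{Step 2:} Let $\Pi$ be the projection onto the ball of radius $B=h^{-1/4}$. It is $1$-Lipschitz, so Step 1 gives
\begin{equation*}
E\|\Phi(M_Pe)-\Pi H_0\zeta\|^2\lesssim B\sqrt h=h^{1/4}.
\end{equation*}
With $\nu_i=\omega'\Psi(e_i)$, we further have
\begin{equation*}
\|H_0\zeta-\Pi H_0\zeta\|\leq(\|H_0\nu\|-B/2)_++(\|H_0e\|-B/2)_+.
\end{equation*}
The first term tends to zero in $L^2$, since $E\|H_0\nu\|^4\lesssim1$. So does the second, since $\|H_0e\|^2$ is uniformly integrable. [Split each $e_i$ into a centered bounded part and a centered part of small variance.] Hence
\begin{equation*}
\sup_{P\in\mathcal S}E\|\Phi(M_Pe)-H_0\zeta\|^2\to0.
\end{equation*}
As $Pe$ is distributed like $e$, the same holds for $\Phi(M_PPe)-H_0P\zeta$.

\textbf{Step 3:} For a uniformly distributed $P$, the squared Frobenius norm of $H_0PH_0$ has mean $(k-1)^2/(n-1)$. So the fraction of permutations outside $\mathcal S$ is $O(1/n)$. Let $\bar P$ be the average of $\mathcal S$. The average of $H_0P$ over all permutations is zero, and therefore $H_0\bar P$ has operator norm $O(1/n)$. Its rank is less than $k$, and $H_0\bar P\iota=0$. It follows that $E\|H_0\bar P\zeta\|^2\lesssim n^{-2}$. Together with Step 2 this yields
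\begin{equation}\label{exp}
Z_c(\hat\beta_{(2)}-\beta_{(2)})=H_0X(\hat\beta-\beta)=H_0(e+\zeta)+o_{L^2}(1).
\end{equation}

\textbf{Step 4:} Put
\begin{equation*}
\mathcal I_J=\mu'\theta=\max_{\vartheta\in\R^J}\{2\mu'\vartheta-\vartheta'\Sigma\vartheta-\|\vartheta\|^2/J\}.
\end{equation*}
By density of the span of the $\psi_j$, we have $\liminf\mathcal I_J\geq\mathcal I(G)>0$. Now $e_i+\zeta_i=\omega'\Psi(e_i)+(1-\omega'\mu)e_i$, where
\begin{equation*}
1-\omega'\mu=\frac1{1+J\mathcal I_J}\to0\qquad\text{and}\qquad\Var(\omega'\Psi(e_i))\leq\frac{\theta'\Sigma\theta}{\mathcal I_J^2}\leq\frac1{\mathcal I_J}.
\end{equation*}
So $\limsup\Var(e_1+\zeta_1)\leq1/\mathcal I(G)$. By (\ref{exp}), the matrix in the theorem equals $\Var(e_1+\zeta_1)I_{k-1}+o(1)$. The matching lower bound is (\ref{CR}). $\blacksquare$

\section*{References}
\begin{small}
\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

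Anderson, T.~W. (1962). Least squares and best unbiased estimates. \emph{Ann. Math. Statist.} 33, 266--272.

Andrews, D.~W.~K. (1986). A note on the unbiasedness of feasible GLS, quasi-maximum likelihood, robust, adaptive, and spectral estimators of the linear model. \emph{Econometrica} 54, 687--698.

Bickel, P.~J. (1982). On adaptive estimation. \emph{Ann. Statist.} 10, 647--671.

Caffarelli, L.~A. (2000). Monotonicity properties of optimal transportation and the FKG and related inequalities. \emph{Comm. Math. Phys.} 214, 547--563.

Cox, D.~D. (1985). A penalty method for nonparametric estimation of the logarithmic derivative of a density function. \emph{Ann. Inst. Statist. Math.} 37, 271--288.

Dalalyan, A.~S. and Karagulyan, A. (2019). User-friendly guarantees for the Langevin Monte Carlo with inaccurate gradient. \emph{Stochastic Process. Appl.} 129, 5278--5311.

Feng, O.~Y., Kao, Y.-C., Xu, M. and Samworth, R.~J. (2024). Optimal convex $M$-estimation via score matching. arXiv:2403.16688.

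Gnot, S., Knautz, H., Trenkler, G. and Zmy\'slony, R. (1992). Nonlinear unbiased estimation in linear models. \emph{Statistics} 23, 5--16.

Guan, L. (2024). A conformal test of linear models via permutation-augmented regressions. \emph{Ann. Statist.} 52, 2059--2080.

Halmos, P.~R. (1946). The theory of unbiased estimation. \emph{Ann. Math. Statist.} 17, 34--43.

Hansen, B.~E. (2022). A modern Gauss-Markov theorem. \emph{Econometrica} 90, 1283--1294.

Huber, P.~J. (1981). \emph{Robust Statistics}. Wiley.

Ibragimov, I.~A. and Has'minskii, R.~Z. (1981). \emph{Statistical Estimation: Asymptotic Theory}. Springer.

Kagan, A.~M., Linnik, Yu.~V. and Rao, C.~R. (1973). \emph{Characterization Problems in Mathematical Statistics}. Wiley.

Kiefer, J. (1957). Invariance, minimax sequential estimation, and continuous time processes. \emph{Ann. Math. Statist.} 28, 573--601.

Koopmann, R. (1982). \emph{Parametersch\"atzung bei a priori Information}. Vandenhoeck \& Ruprecht.

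Lei, L. and Bickel, P.~J. (2021). An assumption-free exact test for fixed-design linear models with exchangeable errors. \emph{Biometrika} 108, 397--412.

Lei, L. and Wooldridge, J. (2022). What estimators are unbiased for linear models? arXiv:2212.14185.

Montanari, A. and Wein, A.~S. (2022). Equivalence of approximate message passing and low-degree polynomials in rank-one matrix estimation. arXiv:2212.06996.

Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, 167--241. Springer.

Portnoy, S. (2022). Linearity of unbiased linear model estimators. \emph{Amer. Statist.} 76, 372--375.

P\"otscher, B.~M. and Preinerstorfer, D. (2022). A modern Gauss-Markov theorem? Really? arXiv:2203.01425.

P\"otscher, B.~M. and Preinerstorfer, D. (2024). A comment on: ``A modern Gauss-Markov theorem''. \emph{Econometrica} 92, 913--924.

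Wen, K., Wang, T. and Wang, Y. (2022). Residual permutation test for regression coefficient testing. arXiv:2211.16182.
\end{small}

\end{document}
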